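# A matrix-free proof of the Luo–Ezerman–Ling theorem on hulls of punctured and shortened codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Ezerman and Ling proved that if a linear code is punctured or shortened on part of an information set of its Hermitian hull, then the new hull is the old hull, shortened. We prove this in a few lines from the definitions. The proof uses no generator matrix, Gram rank, duality theorem or induction, and it gives a slightly stronger statement. We also derive their four propagation rules for quantum codes and give a direct proof of their results on hulls of generalized Reed–Solomon codes.

## 1. The theorem and its known proofs

Let $F=\mathbb F_{q^2}$, and give $F^n$ the Hermitian form $\langle u,v\rangle=\sum_i u_iv_i^q$. Orthogonality is a symmetric relation. The *hull* of a linear code $D$ is $\operatorname{Hull}(D)=D\cap D^\perp$.

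Fix a set $S$ of $s$ coordinates. Write a vector as $(a|x)$, where the *head* $a\in F^S$ consists of its entries in $S$, and $x$ consists of the others. Then
$$\langle (a|x),(b|y)\rangle=\langle a,b\rangle+\langle x,y\rangle .$$
The *punctured* and *shortened* codes of $D$ are
$$D^S=\{x:(a|x)\in D\text{ for some }a\},\qquad D_S=\{x:(0|x)\in D\}.$$
An *information set* of $D$ is a set $I$ of coordinates for which restriction $D\to F^I$ is bijective.

**Theorem 1.** *Let $C\subseteq F^n$ be a linear code whose hull $H$ has dimension $\ell$.*

1. *For every $S$, we have $\operatorname{Hull}(C^S)\cap\operatorname{Hull}(C_S)=H_S$.*
2. *If $S$ is contained in an information set of $H$, then*
$$\operatorname{Hull}(C^S)=\operatorname{Hull}(C_S)=H_S,$$
*and this code has dimension $\ell-s$.*

This is the main theorem of Luo, Ezerman and Ling [1, Theorem 5], on which all their propagation rules rest. Their part 1 asserts only the inclusion $\supseteq$.

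### Previous proofs

The proof in [1] obtains part 1 from the duality between puncturing and shortening. For part 2, it permutes coordinates and extends a systematic generator matrix of $H$ to one of $C$. It then computes the Gram matrix of the punctured matrix and converts its rank into a hull dimension. Finally, it exhibits a generator matrix for each of the three codes. This is the only proof of the full statement that I know.

Special cases and variants have other proofs.

- Li, Shi and Liu [2, §3.1] treat a whole information set of the hull, where the new hull is zero. They prove the shortening statement and pass to puncturing by duality, under an assumption on the minimum distance.
- Li, Shi and Kim [3, Proposition 2.8] give the dimension statement for binary codes and one coordinate. They use a systematic generator matrix and a lemma on hulls of orthogonal direct sums.
- Baek, Won and Kim [4, Lemma 7] prove a one-qudit symplectic version of rule (a) in Section 3 below. They state the hypothesis as surjectivity of a projection, as we do, and start from a dimension count.

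### What is new

The contribution is the proof in Section 2. It treats both hulls and all of $S$ at once, and it quotes no result of coding theory. The equalities of codes are proved without bases or dimensions. Rank–nullity is used once, to read off the number $\ell-s$. The proof also gives equality in part 1, and it applies to additive codes and codes over rings.

Subtracting a hull word to clear coordinates, as we do for the shortened code, is the idea behind the row reductions in [1] and [3]. For the punctured code, a single subtraction replaces both the Gram computation and the passage through dual codes.

## 2. The proof

**Part 1.** By definition,
$$(0|x)\in C\iff x\in C_S,\qquad\quad (0|x)\in C^\perp\iff x\in (C^S)^\perp. \tag{1}$$
Hence $H_S=C_S\cap(C^S)^\perp$. Since $C_S\subseteq C^S$, this equals $\operatorname{Hull}(C_S)\cap\operatorname{Hull}(C^S)$.

**Part 2.** The hypothesis gives:
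$$\text{every }a\in F^S\text{ is the head of a word of }H. \tag{$*$}$$
By part 1, it suffices to show that $(0|x)\in H$ whenever $x$ lies in either new hull.

*Let $x\in\operatorname{Hull}(C^S)$*, and choose $(a|x)\in C$. Both $(a|x)\in C$ and $(0|x)\in C^\perp$ are orthogonal to $H$, hence so is their difference $(a|0)$. By $(*)$, $a$ is orthogonal to all of $F^S$. So $a=0$, and $(0|x)\in H$.

*Let $x\in\operatorname{Hull}(C_S)$.* Then $(0|x)$ lies in $C$, so it is orthogonal to $H$. It is also orthogonal to the words of $C$ with zero head. By $(*)$, these words together with $H$ generate $C$. So $(0|x)\in H$.

Finally, $H_S$ is isomorphic to the kernel of the surjection $H\to F^S$ in $(*)$, so it has dimension $\ell-s$. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

**Remark 2 (other alphabets and forms).** The proof of the equalities uses only these facts:

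- $C$ is an additive group;
- the form is biadditive and is the sum of a form on heads and a form on the remaining entries;
- orthogonality is symmetric;
- only the zero head is orthogonal to every head.

So the equalities hold, with hypothesis $(*)$ in part 2, for Euclidean and symplectic hulls, for additive codes with the trace-symplectic form, and for Euclidean hulls over any commutative ring with identity.

**Remark 3 (the hypothesis is necessary).** Suppose the heads of $H$ span a space of dimension $t\le s$. By part 1, both new hulls have dimension at least $\ell-t$. If either has dimension $\ell-s$, then $t=s$. The coordinates in $S$ are then independent on $H$, so they extend to an information set.

The equalities can also fail without the hypothesis. Let $C$ be spanned by $(1,1,1)$ over $\mathbb F_4$, and let $s=1$. Then $H=0$, but $\operatorname{Hull}(C^S)$ is spanned by $(1,1)$.

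## 3. The propagation rules

Write $\operatorname{wt}(X)$ for the least weight of a nonzero vector in $X$. Let $C$ be an $[n,k]_{q^2}$ code with hull $H$ of dimension $\ell$, and suppose that $\kappa=n-k-\ell>0$. The rules concern the codes given by two standard constructions.

- **Entanglement-assisted codes [5].** The code $C$ gives an $[[n,\kappa,\delta;c]]_q$ code with $c=k-\ell$ and $\delta=\operatorname{wt}(C^\perp\setminus H)$. It is *pure* if $\delta=\operatorname{wt}(C^\perp)$.
- **Subsystem codes [6].** The code $C$ gives an $[[n,\kappa,r,\delta']]_q$ code with $r=k-\ell$ and $\delta'=\operatorname{wt}(H^\perp\setminus C)$. It is *pure* if $\delta'=\operatorname{wt}(H^\perp)$.

**Corollary 4** ([1, Theorems 7, 8 and 10]). *For each $1\le s\le\ell$ there exist:*

- *(a) an entanglement-assisted $[[n-s,\kappa,\ge\delta;c+s]]_q$ code;*
- *(b) an entanglement-assisted $[[n-s,\kappa+s,\ge\delta-s;c]]_q$ code, if the original entanglement-assisted code is pure;*
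- *(c) a subsystem $[[n-s,\kappa,r+s,\ge\delta'-s]]_q$ code;*
- *(d) a subsystem $[[n-s,\kappa+s,r,\ge\delta'-s]]_q$ code, if the original subsystem code is pure.*

*Proof.* Take $S$ of size $s$ in an information set of $H$. A word $(a|0)\in C$ is orthogonal to $H$, so $a=0$ by $(*)$. Thus $\dim C^S=k$. Since $C\supseteq H$ maps onto $F^S$, we have $\dim C_S=k-s$. By Theorem 1, both codes have hull $H_S$, of dimension $\ell-s$. Using $C^S$ for (a) and (c), and $C_S$ for (b) and (d), gives all the parameters except the distances.

For the distances we use a standard fact: *if $D$ is linear and $x\perp D_S$, then $(a|x)\in D^\perp$ for some $a$.* To see this, send the head $b$ of a word $(b|y)\in D$ to $\langle y,x\rangle$. This linear functional is well defined because $x\perp D_S$. Extend it to $F^S$ and write it as $b\mapsto-\langle b,a\rangle$. Then $(a|x)\in D^\perp$.

(a) If $x\in(C^S)^\perp\setminus H_S$, then $(0|x)\in C^\perp\setminus H$ by (1). So $x$ has weight at least $\delta$.

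(b) A nonzero $x\in(C_S)^\perp$ extends to a nonzero word of $C^\perp$. By purity, $x$ has weight at least $\delta-s$.

(c) Any $x\in(H_S)^\perp\setminus C^S$ extends to a word of $H^\perp$. That word is not in $C$, because $x\notin C^S$. So $x$ has weight at least $\delta'-s$.

(d) A nonzero $x\in(H_S)^\perp$ extends to a nonzero word of $H^\perp$. By purity, $x$ has weight at least $\delta'-s$. ∎

For entanglement-assisted codes with $\kappa=0$, the usual convention is $\delta=\operatorname{wt}(C^\perp)$. The arguments for (a) and (b), applied to nonzero words, cover this case too.

## 4. Reed–Solomon codes with MDS hulls

The second half of [1] constructs generalized Reed–Solomon (GRS) codes to which the rules are applied. The treatment there, and later in [7], uses extended cyclic codes, the Hartmann–Tzeng bound and Delsarte's trace representation. These tools can also be avoided. We keep the weight functions of [1], which go back to Rains [8], and use power sums, a standard device for quantum Reed–Solomon codes (see [9]).

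Let $1\le k\le q$, and let $w:F\to\mathbb F_q$ have support $B$. For $b\in B$, choose $a_b\in F$ with $a_b^{q+1}=w(b)$. This is possible because the norm is surjective. With the convention $0^0=1$, put
$$\operatorname{ev}f=(a_bf(b))_{b\in B},\qquad G_j=\{\operatorname{ev}f:f\in F[X],\ \deg f<j\},\qquad M_{ij}=\sum_{b\in F}w(b)\,b^{i+qj}.$$

The hypothesis of [1, Theorem 16], written out, is that $M_{ij}=0$ for all $i<k-1$ and $j<k$, but not for all $i,j<k$. Since $M_{ji}=M_{ij}^q$, it is equivalent to
$$\text{for }0\le i,j<k:\qquad M_{ij}\ne0\iff i=j=k-1. \tag{2}$$

**Proposition 5.** *If (2) holds, then $|B|\ge k$ and $\operatorname{Hull}(G_k)=G_{k-1}$. Thus $G_k$ is a $k$-dimensional GRS code whose hull is a $(k-1)$-dimensional GRS code.*

*Condition (2) holds whenever $w(b)=P(b^{q+1})$ with $P\in\mathbb F_q[X]$ of degree exactly $q-k$.*

*Proof.* Let $\lambda=M_{k-1,k-1}\neq0$. For polynomials $f=\sum f_iX^i$ and $g=\sum g_jX^j$ of degree less than $k$, condition (2) gives
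$$\langle\operatorname{ev}f,\operatorname{ev}g\rangle=\sum_{i,j}f_ig_j^qM_{ij}=\lambda f_{k-1}g_{k-1}^q .$$
So $\operatorname{ev}f\perp G_k$ exactly when $f_{k-1}=0$. If $|B|<k$, some monic $f$ of degree $k-1$ vanishes on $B$. Taking $g=f$ then gives $\lambda=0$, a contradiction.

Now let $w(b)=P(b^{q+1})$ with $P=\sum_t P_tX^t$ of degree $q-k$. Then
$$M_{ij}=\sum_{t=0}^{q-k}P_t\sum_{b\in F}b^{(t+i)+q(t+j)},$$
where $t+i\le q-1$ and $t+j\le q-1$. The power sum $\sum_{b\in F}b^e$ is $0$ for $0\le e<q^2-1$, and is $-1$ for $e=q^2-1$. So the only nonzero term has $t=q-k$ and $i=j=k-1$. This proves (2). ∎

The four families in [1, Theorems 17–20] are the cases
$$P=1\ \ (k=q),\qquad P=X^{q-k},\qquad P=X^{q-k}-1,\qquad P=X^{q-k}-X^{q-1-m}\ \ (k\le m\le q-2).$$
In the last family, the multipliers are those chosen in the proof of [1, Theorem 20].
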